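\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Interpolation in weak products]{Interpolation and Area Integrals for Weak Products of Dirichlet and Complete Pick Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an intrinsic description of the weak product $H\odot H$ of every complete Pick space, including the Dirichlet and Drury--Arveson spaces. We also solve the interpolation problem in $H\odot H$ on arbitrary sets, up to a sharp factor of $2$. For the Dirichlet space, the weak product and the associated $H^p$ scale are characterized by an area integral over a percolation cluster in the Bergman tree. In that scale, onto interpolation implies interpolation exactly when $p>2$.
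\end{abstract}
\maketitle
\tableofcontents

\section{Overview}

This section recalls the classical model, explains what has been missing from its Dirichlet space counterpart, and states the results. Normalized area measure on the disk $\mathbb D$ is denoted by $m$.

\subsection{Interpolation in the Hardy Spaces}

The space $H^1$ consists of the products of two $H^2$ functions, but its members can be recognized without factoring them. One test, valid throughout the scale $H^p$, is Lusin's area integral. If $\Gamma$ is the Stolz angle at a uniformly random boundary point, then
\begin{equation}
\|h\|_{H^p}^p\approx |h(0)|^p+\E\Big(\int_\Gamma|h'|^2\,dm\Big)^{p/2}. \tag{Area(Hardy)}\label{areah}
\end{equation}
The interpolation theorem of Carleson \cite{C} and Shapiro and Shields \cite{SS} also holds throughout the scale.

\begin{theorem}\label{hardy}
Let $Z\subset\mathbb D$ be a sequence, $\lambda_Z=\sum_{z\in Z}(1-|z|^2)\delta_z$, and $1\le p<\infty$. The following are equivalent:
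\begin{enumerate}
\item $H^p|_Z\supset\ell^p(\lambda_Z)$;
\item $H^p|_Z=\ell^p(\lambda_Z)$;
\item $Z$ is hyperbolically separated and $\lambda_Z$ is a Carleson measure for $H^2$.
\end{enumerate}
\end{theorem}

\subsection{Interpolation in the Dirichlet Space}

Put $Lh=(zh)'$. The Dirichlet space $\cD$ has norm $\|h\|^2=\int|Lh|^2dm$ and kernel $k(z,w)=-(z\bar w)^{-1}\log(1-z\bar w)$. A positive measure $\mu$ on $\mathbb D$ is a \emph{Carleson measure} if
\begin{equation}
\int|f|^2d\mu\le C\|f\|^2,\qquad f\in\cD. \tag{Car}\label{car}
\end{equation}
For a sequence $Z$ let $\mu_Z=\sum_{z\in Z}k(z,z)^{-1}\delta_z$. The sequence is \emph{onto interpolating} if $\cD|_Z\supset\ell^2(\mu_Z)$, and \emph{interpolating} if equality holds. Interpolating sequences were characterized by Bishop \cite{Bi} and by Marshall and Sundberg \cite{MS}. We will use another theorem of Bishop; see \cite{Ch,CDH} for published proofs.

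\begin{theorem}\label{bishop}
$Z$ is onto interpolating if and only if there are $f_z\in\cD$, $z\in Z$, with
\begin{equation}
f_z(z)=1,\qquad f_z=0\text{ on }Z\setminus\{z\},\qquad \|f_z\|^2\le C\mu_Z(z). \tag{Weak}\label{weak}
\end{equation}
\end{theorem}

Here the analogy with Theorem \ref{hardy} breaks down. Arcozzi, Rochberg and Sawyer \cite{ARS} constructed onto interpolating sequences for which $\mu_Z$ is not even finite. To locate this failure within a scale of spaces, one first has to understand the analog of $H^1$.

\subsection{Weak Products}

The \emph{weak product} $H\odot H$ of a Hilbert function space $H$ is the Banach space of functions of finite norm
\[
\|h\|_\odot=\inf\Big\{\sum\|f_i\|\|g_i\|: h=\sum f_ig_i\Big\}.
\]
Let $\cX$ be the space of $b\in\cD$ for which $|Lb|^2dm$ is a Carleson measure, with $\|b\|_\cX^2$ the least constant in (\ref{car}). Arcozzi, Rochberg, Sawyer and Wick \cite{ARSW1} proved the analog of Fefferman's duality theorem.

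\begin{theorem}\label{dual}
$(\cD\odot\cD)^*=\cX$. In particular, for $h\in\cD$,
\[
\|h\|_\odot\approx\sup\{|\la h,b\ra|:\|b\|_\cX\le1\}.
\]
\end{theorem}

(The pairing in \cite{ARSW1} is slightly different. The symbol $\tilde b$ used there is related to ours by $Lb=\tilde b(0)+z\tilde b'$.) The corresponding scale \cite{ARSW2,AHMR3} is defined by complex interpolation:
\[
\cD^1=\cD\odot\cD,\qquad \cD^p=[\cD\odot\cD,\cX]_{1-1/p},\quad 1<p<\infty.
\]
One has $\cD^2=\cD$. We write $\|h\|_p$ for the norm in $\cD^p$.

This theory has lacked a direct test for membership in $\cD\odot\cD$. The descriptions in \cite{ARSW1,RS,JM,H} refer either to the dual space or to the existence of some factorization. Aleman, Hartz, McCarthy and Richter \cite{AHMR2} point out that it is unclear whether the weak product has a simple description, even for the Dirichlet and Drury--Arveson spaces. Theorems A and B give such descriptions.

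\subsection{A Pick Theorem for Weak Products}

By a \emph{complete Pick space} we mean a Hilbert function space $H$ on a set $\Omega$ with kernel
\[
k(z,w)=\frac1{1-\la v(z),v(w)\ra},
\]
where $v$ maps $\Omega$ injectively into the open unit ball of $\ell^2$ and $v(z_0)=0$ for some $z_0$. Examples are $H^2$, $\cD$ and the Drury--Arveson spaces.

Let $w$ be a function on an arbitrary set $Z\subset\Omega$. For finite $F\subset Z$ let $K$ be the matrix $[k(x,y)]_{x,y\in F}$, let $W$ be the diagonal matrix of the values of $w$ on $F$, and put
\[
A_F=K^{-1/2}WK^{1/2},\qquad e_F=K^{-1/2}(1,\dots,1)^t.
\]
The least norm of a multiplier that interpolates $w$ is $\sup_F\|A_F\|$, by Pick's theorem. The least norm of an interpolating function in $H$ is $\sup_F\|A_Fe_F\|$. With $|A|=(A^*A)^{1/2}$, define
\[
N_p(w)=\sup_F\,\la|A_F|^pe_F,e_F\ra .
\]

\begin{theorema}
Let $H$ be a complete Pick space. The function $w$ is the restriction of some $h\in H\odot H$ if and only if $N_1(w)<\infty$, and
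\[
\min_{h|_Z=w}\|h\|_\odot\le N_1(w)\le2\min_{h|_Z=w}\|h\|_\odot .
\]
Neither constant can be improved. In particular, a function $h$ on $\Omega$ belongs to $H\odot H$ if and only if the multiplication operator $M_h$ is densely defined and $1$ is in the domain of $|M_h|^{1/2}$. In that case
\[
\|h\|_\odot\le\big\||M_h|^{1/2}1\big\|^2\le2\|h\|_\odot .
\]
\end{theorema}

Here $M_h$ has its maximal domain $\{f\in H:hf\in H\}$.

\subsection{Area Integrals on the Bergman Tree}

For the Dirichlet space there is also a geometric description. Let $\cT$ be the tree of dyadic arcs of the circle. Its root $o$ is the whole circle. A vertex $\alpha$ has successors $\alpha_\pm$ and, if $\alpha\ne o$, a predecessor $\alpha^-$. Let $d(\alpha)$ be the number of vertices on the geodesic $[o,\alpha]$. The boxes
\[
B_\alpha=\{r\zeta:\zeta\in\alpha,\ 2^{-d(\alpha)}<1-r\le2^{1-d(\alpha)}\}
\]
partition the disk.

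Delete the edges $(\alpha^-,\alpha)$ independently, with probabilities $1/d(\alpha)$, and let $\Gamma$ be the component of the root. Then $\PP(\alpha\in\Gamma)=1/d(\alpha)$. This random set takes the place of the Stolz angle in (\ref{areah}). For $\Phi\in L^2_{\rm loc}(\mathbb D)$ put
\[
\nu_\Phi(\alpha)=\int_{B_\alpha}|\Phi|^2dm,\qquad
\cA(\Phi)=\Big(\sum_{\alpha\in\Gamma}d(\alpha)\nu_\Phi(\alpha)\Big)^{1/2}.
\]

We also use the continued fraction for tree capacities from \cite{ARS}, with a source term added. For holomorphic $h$ and $\tau>0$ it is
\begin{equation}
\gamma_\tau(\alpha)=\frac{c}{1+c},\qquad c=\frac{\nu_{Lh}(\alpha)}{\tau^2}+\gamma_\tau(\alpha_+)+\gamma_\tau(\alpha_-). \tag{Frac}\label{frac}
\end{equation}
It is evaluated by setting $\gamma_\tau(\alpha)=0$ for $d(\alpha)>n$ and taking the increasing limit as $n\to\infty$.

\begin{theoremb}
Let $1\le p<\infty$. A holomorphic function $h$ belongs to $\cD^p$ if and only if $\E\,\cA(Lh)^p<\infty$, and
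\begin{equation}
\|h\|_p^p\approx\E\Big(\sum_{\alpha\in\Gamma}d(\alpha)\int_{B_\alpha}|(zh)'|^2dm\Big)^{p/2}. \tag{Area}\label{area}
\end{equation}
Moreover, $\|h\|_{\cD\odot\cD}\approx\int_0^\infty\gamma_\tau(o)\,d\tau$, and each side is finite when the other is.
\end{theoremb}

\subsection{Onto Interpolation in the Scale}

Call $Z$ \emph{onto interpolating for $\cD^p$} if $\cD^p|_Z\supset\ell^p(\mu_Z)$.

\begin{theoremc}
\begin{enumerate}
\item Let $1\le p\le2$. For every function $w$ on any subset $Z$ of $\mathbb D$,
\[
\inf\{\|h\|_p^p:h|_Z=w\}\approx N_p(w),
\]
with constants depending only on $p$. A sequence is onto interpolating for $\cD^p$ if and only if it is onto interpolating for $\cD$.
\item Let $2<p<\infty$. For a sequence $Z$ the following are equivalent:
\begin{enumerate}
\item $\cD^p|_Z\supset\ell^p(\mu_Z)$;
\item $\cD^p|_Z=\ell^p(\mu_Z)$;
\item $Z$ is interpolating for $\cD$.
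\end{enumerate}
\end{enumerate}
\end{theoremc}

The sequences of infinite mass in \cite{ARS} are therefore onto interpolating for all $p\le2$, while the constant function $1$ is not in $\ell^p(\mu_Z)$. So the analog of Theorem \ref{hardy} holds precisely for $p>2$, and the Dirichlet space is the last member of its scale for which it fails.

\subsection{Relations to Earlier Work}

Theorem A uses the factorization theorem of Jury and Martin \cite{JM} in the sharp form due to Hartz \cite{H}. It also uses the inequality for Sarason functions from \cite{AHMR1}, which is Lemma \ref{product} below. For $H^2$, the extremal problem (\ref{kappa}) is Szeg\H o's. The main new steps are the factorization (\ref{flow}) and the cancellation in Lemma \ref{resolvent}.

The proof of Theorem B follows the plan of tent space theory \cite{CMS}, and Proposition \ref{factor} is modeled on the factorization of Cohn and Verbitsky \cite{CV}. The link between percolation and capacity is a theorem of Lyons \cite{Ly}. The depth-first ordering in Lemma \ref{moments} is taken from \cite{BPP}.

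The decompositions into levels in Section \ref{secC} go back to Jones \cite{J} and Bourgain \cite{Bo}. Interpolating sequences for weak products and their scales are considered in \cite{ARSW2,AHMR3}, and no novelty is claimed for the implication from (c) to (a) in Theorem C. We do not describe the traces of $\cD^p$ on arbitrary sets when $p>2$.

\subsection{Contents}

Section \ref{secA} proves Theorem A. Section \ref{secB}, which is independent of it, proves Theorem B. Section \ref{secC} combines the two to prove Theorem C.

\section{Theorem A}\label{secA}

\subsection{An Extremal Problem}

For $\tau>0$ set
\begin{equation}
\kappa_w(\tau)=\inf\{\|1-f\|^2+\tau^{-2}\|g\|^2: f,g\in H,\ g=wf\text{ on }Z\}. \label{kappa}
\end{equation}
This is at most $1$ and is nonincreasing in $\tau$. It does not increase when $w$ is restricted to a subset.

We use two known facts. First, if $A$ is a closed, densely defined operator and $e$ is a vector, the spectral theorem gives
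\begin{equation}
\min_f\big\{\|e-f\|^2+\tau^{-2}\|Af\|^2\big\}=\la A^*A(\tau^2+A^*A)^{-1}e,e\ra, \label{spectral}
\end{equation}
and the minimum is attained at $f=(I+\tau^{-2}A^*A)^{-1}e$.

Second, let $\mathcal M\subset H\otimes\mathbb C^n$ be a closed multiplier invariant subspace. By the theorem of McCullough and Trent \cite{MT}, $P_{\mathcal M}=M_\Theta M_\Theta^*$ for a contractive operator valued multiplier $\Theta$. Hence for a unit vector $\xi\in\mathbb C^n$,
\begin{equation}
P_{\mathcal M}(1\otimes\xi)=\Theta\,\Theta(z_0)^*\xi\quad\text{is a contractive multiplier.} \label{mt}
\end{equation}

For finite $F$ let $H_F$ be $H|_F$ with the quotient norm. The map $f\mapsto K^{-1/2}f$ is a unitary from $H_F$ to $\mathbb C^F$. It takes $1$ to $e_F$ and multiplication by $w$ to $A_F$.

\begin{lemma}\label{extremal}
The infimum in (\ref{kappa}) is attained by a pair with $\|f\|_{\Mult}\le1$ and $\|g\|_{\Mult}\le\tau$. For $0<p<2$,
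\begin{equation}
N_p(w)=\frac2\pi\sin\frac{\pi p}2\int_0^\infty\kappa_w(\tau)\tau^{p-1}d\tau. \label{Np}
\end{equation}
\end{lemma}

\begin{proof}
The admissible pairs $(f,g/\tau)$ form a closed invariant subspace of $H\oplus H$. The minimizer is the projection of $(1,0)$ onto it, so the first claim follows from (\ref{mt}).

For finite $Z$, apply (\ref{spectral}) in $H_Z$ and use
\[
\frac2\pi\sin\frac{\pi p}2\int_0^\infty\frac{x^2}{x^2+\tau^2}\,\tau^{p-1}d\tau=x^p .
\]
Since the right side of (\ref{Np}) increases with the set, this proves (\ref{Np}) for finite $Z$.

In general, the minimizers for the finite sets $F\subset Z$ form a bounded net, and any weak cluster point is admissible for $Z$. Thus $\kappa_w=\sup_F\kappa_{w|F}$. Choose an increasing sequence of finite sets along which the supremum is approached for every rational $\tau$. By monotonicity in $\tau$ it is then approached almost everywhere, and monotone convergence gives (\ref{Np}).
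\end{proof}

\subsection{The Sufficiency Proof}

Suppose $N_1(w)<\infty$. Fix a finite $F\subset Z$, let $A$ be multiplication by $w$ on $H_F$, and put $f_t=e^{-t|A|}1$. As $t\to\infty$, $f_t$ stays bounded and $wf_t=Af_t\to0$. Differentiating $wf_t^2$ at each point of $F$, we get
\begin{equation}
w=2\int_0^\infty(Af_t)\,(|A|f_t)\,dt\qquad\text{on }F. \label{flow}
\end{equation}
Replace both factors by their extensions of least norm in $H$. The integral then defines $h_F\in H\odot H$ with $h_F=w$ on $F$ and
\[
\|h_F\|_\odot\le2\int_0^\infty\big\||A|e^{-t|A|}1\big\|^2dt=\la|A|1,1\ra\le N_1(w).
\]
The space $H\odot H$ is a dual space on which point evaluations are weak$^*$ continuous \cite[Theorem 2.1]{AHMR2}. So a weak$^*$ cluster point of the $h_F$ interpolates $w$ and has norm at most $N_1(w)$. The same compactness shows that the minimum in Theorem A is attained.

\subsection{The Necessity Proof}

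Every $h\in H\odot H$ can be written as $h=fg$ with $\|f\|^2=\|g\|^2=\|h\|_\odot$ \cite{JM,H}. Hence it suffices to show that
\begin{equation}
N_1(fg)\le\|f\|^2+\|g\|^2. \label{main}
\end{equation}
By the definition of $N_1$ we may assume in this subsection that $\Omega$ is a finite set containing $z_0$. Then every function is a multiplier, and $1=k_{z_0}$. For $x\in H$ put
\[
\sigma(x)=M_x^*x-\|x\|^2 .
\]
This is the component of $M_x^*x$ orthogonal to the constants.

\begin{lemma}[\cite{AHMR1}]\label{product}
$\|xy\|^2\le\|x\|^2\|y\|^2+2\re\la\sigma(x),\sigma(y)\ra$.
\end{lemma}

\begin{proof}
Let $V_i$ be multiplication by the $i$th coordinate of $v$, let $\Sigma(Y)=\sum V_iYV_i^*$, and let $\Pi$ be the projection onto the constants. For any operator $Y$,
\[
\la Yk_w,k_z\ra=k(z,w)\,\la(Y-\Sigma(Y))k_w,k_z\ra .
\]
It follows that $I-\Sigma(I)=\Pi$, so the row $(V_i)$ is a contraction. By the Schur product theorem it also follows that $Y\ge0$ whenever $Y-\Sigma(Y)\ge0$.

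Let $S=M_x^*M_x$, $a=S1$, and $Y=M_a+M_a^*-\|x\|^2I-S$. We have $M_a-\Sigma(M_a)=M_a\Pi=S\Pi$ and $\|x\|^2\Pi=\Pi S\Pi$. Therefore
\[
Y-\Sigma(Y)=\Sigma(S)-(I-\Pi)S(I-\Pi).
\]
This operator is positive, because
\[
\|x(I-\Pi)y\|^2=\Big\|\sum V_i(xV_i^*y)\Big\|^2\le\sum\|xV_i^*y\|^2=\la\Sigma(S)y,y\ra .
\]
Thus $\la Yy,y\ra\ge0$. Since $\la ay,y\ra=\la M_x^*x,M_y^*y\ra=\|x\|^2\|y\|^2+\la\sigma(x),\sigma(y)\ra$, this is the claim.
\end{proof}

\begin{lemma}\label{resolvent}
Let $T_f=M_f^*M_f$ and $T_g=M_g^*M_g$. Then
\[
\kappa_{fg}(\tau)\le\la T_f^2(\tau^2+T_f^2)^{-1}1,1\ra+\la T_g^2(\tau^2+T_g^2)^{-1}1,1\ra .
\]
\end{lemma}

\begin{proof}
Put $\zeta=i/\tau$ and
\[
\varphi=(I+\zeta T_f)^{-1}1,\qquad \psi=(I-\zeta T_g)^{-1}1 .
\]
Apply $M_\varphi^*$ to the equation $\varphi+\zeta M_f^*(f\varphi)=1$. The result is
\[
M_\varphi^*\varphi+\zeta M_{f\varphi}^*(f\varphi)=\overline{\varphi(z_0)} .
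\]
Separate the constant and nonconstant parts, and do the same for $\psi$:
\begin{align*}
\overline{\varphi(z_0)}&=\|\varphi\|^2+\zeta\|f\varphi\|^2,&\sigma(\varphi)&=-\zeta\,\sigma(f\varphi),\\
\overline{\psi(z_0)}&=\|\psi\|^2-\zeta\|g\psi\|^2,&\sigma(\psi)&=\zeta\,\sigma(g\psi).
\end{align*}
In particular,
\[
\la\sigma(\varphi),\sigma(\psi)\ra+\tau^{-2}\la\sigma(f\varphi),\sigma(g\psi)\ra=0 .
\]
Apply Lemma \ref{product} to the pairs $(\varphi,\psi)$ and $(f\varphi,g\psi)$. The inner products cancel, leaving
\begin{align*}
\|\varphi\psi\|^2+\tau^{-2}\|fg\varphi\psi\|^2
&\le\|\varphi\|^2\|\psi\|^2+\tau^{-2}\|f\varphi\|^2\|g\psi\|^2\\
&=\re\,[\varphi(z_0)\psi(z_0)] .
\end{align*}
Now test (\ref{kappa}) with the pair $(\varphi\psi,fg\varphi\psi)$. Since $\|\varphi\|,\|\psi\|\le1$,
\[
\kappa_{fg}(\tau)\le1-\re\,[\varphi(z_0)\psi(z_0)]\le1-\|\varphi\|^2\|\psi\|^2\le(1-\|\varphi\|^2)+(1-\|\psi\|^2).
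\]
By the spectral theorem, the last two terms are the ones in the statement.
\end{proof}

Integrating in $\tau$ and using (\ref{Np}) gives $N_1(fg)\le\la T_f1,1\ra+\la T_g1,1\ra$. This is (\ref{main}).

\subsection{Completion of the Proof}

Take $Z=\Omega$. If $N_1(h)<\infty$, then $\kappa_h(\tau)\to0$ as $\tau\to\infty$, so $1$ lies in the closure of the domain of $M_h$. That closure is multiplier invariant and the kernels are multipliers, so it is all of $H$. Whenever the closed operator $M_h$ is densely defined, (\ref{spectral}) and (\ref{Np}) give $N_1(h)=\||M_h|^{1/2}1\|^2$, finite or not. This proves the last assertion of Theorem A.

The function $h=1$ shows that the first constant is sharp. For the second, take $H=H^2$, so that $H\odot H=H^1$ isometrically. Szeg\H o's theorem gives, for bounded $h$,
\[
\kappa_h(\tau)=1-\exp\Big(-\int_0^{2\pi}\log(1+\tau^{-2}|h|^2)\frac{d\theta}{2\pi}\Big).
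\]
Let $h_n$ be outer, with modulus $n$ on an arc of measure $1/n$ and modulus $1/n$ elsewhere. Then $\|h_n\|_{H^1}\to1$, while
\[
N_1(h_n)\ge\frac2\pi\int_0^\infty n\big(1-(1+s^{-2})^{-1/n}\big)ds\longrightarrow\frac2\pi\int_0^\infty\log(1+s^{-2})\,ds=2 .
\]
This completes the proof of Theorem A.

\section{Tree Percolation and Theorem B}\label{secB}

\subsection{Capacities and Moments}

The Dirichlet space of the tree has norm
\[
\|f\|_\cT^2=|f(o)|^2+\sum_{\alpha\ne o}|f(\alpha)-f(\alpha^-)|^2
\]
and kernel $d(\alpha\wedge\beta)$, where $\alpha\wedge\beta$ is the last common ancestor of $\alpha$ and $\beta$. For a measure $\mu$ on $\cT$ let $[\mu]$ be the least constant in $\sum|f|^2\mu\le C\|f\|_\cT^2$. By \cite{ARS0}, the constant in (\ref{car}) for a measure $\mu$ on the disk is comparable to this constant for $\alpha\mapsto\mu(B_\alpha)$.

For $E\subset\cT$ put
\[
\Capa(E)=\inf\{\|f\|_\cT^2:f\ge1\text{ on }E\},\qquad\Hit(E)=\PP(\Gamma\cap E\ne\emptyset).
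\]
Since $d(\alpha\wedge\beta)=1/\PP(\alpha\wedge\beta\in\Gamma)$, Lyons' theorem \cite{Ly} states that
\begin{equation}
\Capa(E)\le\Hit(E)\le2\Capa(E). \label{lyons}
\end{equation}
For $U\ge0$ on $\cT$ write $U^*=\sup_{\alpha\in\Gamma}U(\alpha)$, so that $\PP(U^*>t)=\Hit\{U>t\}$.

\begin{lemma}\label{cap}
We have $\sum U\mu\le[\mu]\,\E U^*$ and $\E(|f|^*)^2\le C\|f\|_\cT^2$. If $\mu(E)\le\Hit(E)$ for all $E$, then $[\mu]\le C$.
\end{lemma}

\begin{proof}
The first inequality follows by applying $\mu(E)\le[\mu]\Capa(E)$ to the level sets of $U$. For the second we use Maz'ya's truncations $f_j=\min\{2^j,(|f|-2^j)_+\}$, $j\in\mathbb Z$. They add up to $|f|$, and their increments along an edge all have the same sign. Hence
\[
\sum_j4^j\Capa\{|f|\ge2^{j+1}\}\le\sum_j\|f_j\|_\cT^2\le\|f\|_\cT^2,
\]
and (\ref{lyons}) applies. Under the last hypothesis, $\sum|f|^2\mu\le\E(|f|^*)^2$.
\end{proof}

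Put $Y_\mu=\sum_{\alpha\in\Gamma}d(\alpha)\mu(\alpha)$. Then
\begin{equation}
\E Y_\mu=\mu(\cT),\qquad\E Y_\mu^2=\sum_{\alpha,\beta}d(\alpha\wedge\beta)\mu(\alpha)\mu(\beta). \label{two}
\end{equation}

\begin{lemma}\label{moments}
For $n\ge1$, $\E Y_\mu^n\le n!\,[\mu]^{n-1}\mu(\cT)$. Consequently, if $[\mu]\le1$ and $\mu$ is supported on $E$, then $\E Y_\mu^r\le C_r\Hit(E)$ for every $r>0$.
\end{lemma}

\begin{proof}
Suppose $\alpha_1,\dots,\alpha_n$ are listed in depth-first (lexicographic) order. Then $[o,\alpha_i]$ leaves the union of the preceding geodesics at $\alpha_{i-1}\wedge\alpha_i$. Therefore
\[
\PP(\alpha_1,\dots,\alpha_n\in\Gamma)\prod_{i=1}^nd(\alpha_i)=\prod_{i=2}^nd(\alpha_{i-1}\wedge\alpha_i).
\]
So $\E Y_\mu^n\le n!\,\la J^{n-1}1,1\ra_{\ell^2(\mu)}$, where $J$ is the operator on $\ell^2(\mu)$ with kernel $d(\alpha\wedge\beta)$. The norm of $J$ is $[\mu]$, which gives the first claim. For the second, take $n\ge r$ and use $Y_\mu^r\le\mathbf 1_{\{\Gamma\cap E\neq\emptyset\}}+Y_\mu^n$ together with $\mu(\cT)\le\Hit(E)$.
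\end{proof}

\subsection{Factorization}

Define Banach lattices of functions on the disk by
\[
\|\Phi\|_{T^p}^p=\E\,\cA(\Phi)^p\quad(1\le p<\infty),\qquad\|\Phi\|_{T^\infty}^2=[\nu_\Phi].
\]
Then $T^\infty\subset T^2=L^2(m)\subset T^1$, and $\|b\|_\cX\approx\|Lb\|_{T^\infty}$. We identify functions on $\cT$ with functions on $\mathbb D$ that are constant on boxes.

\begin{proposition}\label{factor}
Let $1\le p<\infty$.
\begin{enumerate}
\item If $U\ge0$ on $\cT$ and $\|G\|_{T^\infty}\le1$, then $\|UG\|_{T^p}^p\le C_p\E(U^*)^p$.
\item Every $\Phi\in T^1$ factors as $\Phi=UG$, where $U\ge0$ is a function on $\cT$, $\|G\|_{T^\infty}\le C$, and
\[
\PP(U^*>t)\le4\,\PP(\cA(\Phi)>t/2),\qquad\|\Phi\|_{T^1}\le\int\Phi\overline G\,dm .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $E_j=\{2^j<U\le2^{j+1}\}$ and $\cA_j=\cA(G\mathbf 1_{E_j})$. Since $\cA_j=0$ unless $2^j<U^*$,
\[
\cA(UG)\le2\sum_j2^j\cA_j\le C(U^*)^{1/2}\sup_j2^{j/2}\cA_j .
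\]
By the Cauchy--Schwarz inequality,
\[
\E\,\cA(UG)^p\le C_p\big(\E(U^*)^p\big)^{1/2}\Big(\sum_j2^{jp}\,\E\cA_j^{2p}\Big)^{1/2}.
\]
Lemma \ref{moments} gives $\E\cA_j^{2p}\le C_p\PP(U^*>2^j)$, and (1) follows.

(2) Write $\cA=\cA(\Phi)$ and $\nu=\nu_\Phi$. Where $\nu(\alpha)=0$ let $U=G=0$. Elsewhere define
\[
U(\alpha)^{-2}=\E[\cA^{-2}\mid\alpha\in\Gamma],\qquad G=\Phi/U .
\]
This conditional expectation is positive and finite, because $0<\nu(\alpha)\le\cA^2<\infty$ almost surely on the event $\alpha\in\Gamma$. For every set $E$, with $0/0=0$,
\[
\nu_G(E)=\E\Big[\cA^{-2}\sum_{\alpha\in\Gamma\cap E}d(\alpha)\nu(\alpha)\Big]\le\Hit(E).
\]
So $\|G\|_{T^\infty}\le C$ by Lemma \ref{cap}. Jensen's inequality gives
\[
\E\cA=\sum_{\nu(\alpha)>0}\nu(\alpha)\,\E[\cA^{-1}\mid\alpha\in\Gamma]\le\sum_{\nu(\alpha)>0}\frac{\nu(\alpha)}{U(\alpha)}=\int\Phi\overline G\,dm .
\]

Finally, let $E$ be a finite subset of $\{U>t\}$. For $\alpha\in E$, Chebyshev's inequality gives $\PP(\cA>t/2\mid\alpha\in\Gamma)\ge3/4$. Let $\lambda$ be the equilibrium measure of $E$, so that both its mass and its energy equal $\Capa(E)$. By (\ref{two}),
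\[
\tfrac34\Capa(E)\le\E\big[Y_\lambda\mathbf 1_{\{\cA>t/2\}}\big]\le\Capa(E)^{1/2}\,\PP(\cA>t/2)^{1/2}.
\]
By (\ref{lyons}), $\Hit(E)\le4\PP(\cA>t/2)$. Now let $E$ increase to $\{U>t\}$.
\end{proof}

We record two consequences. First, if $\Phi=UG$ as in (2) and $\|G_1\|_{T^\infty}\le1$, then Lemma \ref{cap} gives
\begin{equation}
\int|\Phi G_1|\,dm\le\tfrac12\sum U(\nu_G+\nu_{G_1})\le C\,\E U^*\le C\|\Phi\|_{T^1}. \label{pairing}
\end{equation}

Second, $T^p$ is the Calder\'on product $(T^1)^{1/p}(T^\infty)^{1-1/p}$. Indeed, if $\Phi=UG\in T^p$, then $|\Phi|=|U^pG|^{1/p}|G|^{1-1/p}$, and $U^pG\in T^1$ by (1). Conversely, if $\Phi=UG\in T^1$ and $G_1\in T^\infty$, then
\[
|\Phi|^{1/p}|G_1|^{1-1/p}\le U^{1/p}(|G|+|G_1|),
\]
and the right side is in $T^p$ by (1). The norms are controlled in both directions. The norm of $T^p$ is order continuous by dominated convergence, so Calder\'on's theorem \cite{Ca} identifies this product with the interpolation space:
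\begin{equation}
[T^1,T^\infty]_{1-1/p}=T^p,\qquad1<p<\infty. \label{interp}
\end{equation}

\subsection{From the Tree to the Disk}

Let $P$ be the Bergman projection and put $R=L^{-1}P:L^2(m)\to\cD$.

\begin{lemma}\label{retract}
$R$ is bounded from $T^\infty$ to $\cX$, and it extends to a bounded map from $T^1$ to $\cD\odot\cD$. A holomorphic $h$ is in $\cD\odot\cD$ if and only if $Lh\in T^1$. In that case $h=RLh$ and $\|h\|_\odot\approx\|Lh\|_{T^1}$.
\end{lemma}

\begin{proof}
The first claim is essentially in \cite{RW}; here is a short proof. For a polynomial $f$, the commutator of $M_f$ and $P$ has kernel $(f(z)-f(w))(1-z\bar w)^{-2}$. Its Hilbert--Schmidt norm is $\|f'\|_{L^2}$ \cite{AFP}. Hence
\[
\|f\,PG\|_{L^2}\le\|fG\|_{L^2}+\|f\|\,\|G\|_{L^2}\le C\|f\|\,\|G\|_{T^\infty},
\]
which says that $\|RG\|_\cX\le C\|G\|_{T^\infty}$.

For $\Phi\in L^2$ and $b\in\cX$ we have $\la R\Phi,b\ra=\int\Phi\overline{Lb}\,dm$. So Theorem \ref{dual} and (\ref{pairing}) give $\|R\Phi\|_\odot\le C\|\Phi\|_{T^1}$. Since $L^2$ is dense in $T^1$, $R$ extends.

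If $h\in\cD$, factor $Lh=UG$ as in Proposition \ref{factor}. Then
\[
\|Lh\|_{T^1}\le\int Lh\,\overline G\,dm=\la h,RG\ra\le C\|h\|_\odot .
\]
By the density of polynomials and Fatou's lemma, $\|Lh\|_{T^1}\le C\|h\|_\odot$ for all $h\in\cD\odot\cD$.

Conversely, suppose $h$ is holomorphic and $Lh\in T^1$. A computation with monomials shows that
\begin{equation}
R(\mathbf 1_{\{|z|<r\}}Lh)=r^2h(r^2z). \label{dilate}
\end{equation}
As $r\to1$, the left side tends to $RLh$ in $\cD\odot\cD$, and the right side tends to $h$ pointwise. So $h=RLh\in\cD\odot\cD$.
\end{proof}

Thus $L$ and $R$ exhibit the couple $(\cD\odot\cD,\cX)$ as a retract of $(T^1,T^\infty)$. By (\ref{interp}), both $L:\cD^p\to T^p$ and $R:T^p\to\cD^p$ are bounded. Together with $h=RLh$, this proves (\ref{area}).

\subsection{The Continued Fraction}

It remains to show that $\int_0^\infty\gamma_\tau(o)\,d\tau\approx\E\cA$, where $\cA=\cA(Lh)$. Both sides are increasing limits of their truncations. So we may replace $Lh$ by a function $\Phi$ for which $\nu=\nu_\Phi$ has finite support.

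Since $\min_x\{(1-x)^2+cx^2\}=c/(1+c)$, induction from the leaves shows that the solution of (\ref{frac}) satisfies
\[
\gamma_\tau(o)=\min_f\Big\{\|f\|_\cT^2+\tau^{-2}\sum(1-f)^2\nu\Big\},
\]
the minimum being over real $f$. Let $f$ be the minimizer and $E=\{f\ge1/2\}$. By (\ref{two}) and (\ref{lyons}),
\[
\E\min\{1,\cA^2/\tau^2\}\le\Hit(E)+\tau^{-2}\nu(\cT\setminus E)\le8\gamma_\tau(o).
\]
Integrating in $\tau$ gives $\E\cA\le4\int_0^\infty\gamma_\tau(o)\,d\tau$.

For the reverse inequality factor $\Phi=UG$, and take for $f$ the capacitary potential of $\{U>\tau\}$, truncated to $[0,1]$. Then
\[
\gamma_\tau(o)\le\PP(U^*>\tau)+\tau^{-2}\nu\{U\le\tau\}.
\]
The integral of the right side is $\E U^*+\sum U\nu_G$, which is at most $C\,\E\cA$ by Lemma \ref{cap} and Proposition \ref{factor}. This completes the proof of Theorem B.

\section{Onto Interpolation and Theorem C}\label{secC}

From now on $H=\cD$, and we use $\|h\|_p=\|Lh\|_{T^p}$ as the norm of $\cD^p$. Constants may depend on $p$. In statements about onto interpolation they may also depend on $Z$. We write $\mu=\mu_Z$. If $Z$ is onto interpolating for $\cD^p$, the closed graph theorem shows that the interpolation can be done with norm control.

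\subsection{Preliminary Estimates}

The product rule gives $\|u\|_\cX\le C\|u\|_{\Mult}$. So by Lemma \ref{moments} and H\"older's inequality,
\begin{equation}
\|u\|_q^q\le C_q\|u\|_{\Mult}^{q-2}\|u\|^2,\qquad2\le q<\infty. \label{multq}
\end{equation}

\begin{lemma}\label{sum}
Let $1\le p_0<p<p_1<\infty$. Suppose that $\|h_j\|_r^r\le2^{jr}m_j$ for $r=p_0,p_1$ and all $j\in\mathbb Z$, and that $\sum2^{jp}m_j<\infty$. Then $\sum h_j$ converges in $\cD^p$, and $\|\sum h_j\|_p^p\le C\sum2^{jp}m_j$.
\end{lemma}

\begin{proof}
Put $a_j=2^{jp}m_j$ and $\cA=\sum\cA(Lh_j)$. Split this sum at $j=n$ and apply Chebyshev's inequality to each part:
\begin{align*}
2^{np}\,\PP(\cA>2^n)\le{}&C\Big(\sum_{j>n}2^{(j-n)(1-p/p_0)}a_j^{1/p_0}\Big)^{p_0}\\
&+C\Big(\sum_{j\le n}2^{(j-n)(1-p/p_1)}a_j^{1/p_1}\Big)^{p_1}.
\end{align*}
Both convolution kernels decay geometrically. Summing over $n$ and using Young's inequality gives $\E\cA^p\le C\sum a_j$. The same estimate for the tails gives convergence.
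\end{proof}

For holomorphic $h$ let $h^*$ be the supremum of $|h|$ over $\bigcup_{\alpha\in\Gamma}B_\alpha$.

\begin{lemma}\label{holder}
Let $2<p<\infty$ and $1/p+1/q=1/2$. Then
\[
\E(h^*)^p\le C\|h\|_p^p\qquad\text{and}\qquad\|hu\|\le C\|h\|_p\|u\|_q .
\]
\end{lemma}

\begin{proof}
For $f\in\cD$, the oscillation of $f$ on $B_\alpha\cup B_{\alpha^-}$ is controlled by the $L^2$ norm of $f'$ on a fixed hyperbolic neighborhood of that set. These neighborhoods have bounded overlap. So $\alpha\mapsto\sup_{B_\alpha}|f|$ has tree norm at most $C\|f\|$, and Lemma \ref{cap} gives
\begin{equation}
\E(f^*)^2\le C\|f\|^2. \label{max2}
\end{equation}

By (\ref{dilate}) and Fatou's lemma we may assume that $h$ is holomorphic on the closed disk. Let $g=zh$ and $\cA=\cA(g')$. The maximum principle gives $h^*\le2g^*$.

The function $s=|g|^{p/2}$ is subharmonic and Lipschitz. Let $f$ be the holomorphic function with $f(0)$ real whose real part is the Poisson integral of $s$. Then $|f|\ge s$. By the Dirichlet principle and the trace and Poincar\'e inequalities,
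\[
\|f\|^2\le C\int|\nabla s|^2dm+C\int_{|z|<1/4}s^2\,dm .
\]
On $|z|<1/4$ we have $|g|^2\le C\nu_{g'}(o)\le C\cA^2$. Also, by (\ref{two}),
\[
\int|\nabla s|^2dm=\frac{p^2}4\int|g|^{p-2}|g'|^2dm\le\frac{p^2}4\,\E\big[(g^*)^{p-2}\cA^2\big].
\]
Thus (\ref{max2}) and H\"older's inequality give
\[
\E(g^*)^p\le C\big(\E(g^*)^p\big)^{1-2/p}\big(\E\cA^p\big)^{2/p}+C\,\E\cA^p .
\]
The left side is finite, so the first claim follows.

For the second claim write $L(hu)=hLu+uLh-hu$. The random variable $\cA(1)$ is bounded, so
\[
\cA(L(hu))\le h^*\cA(Lu)+u^*\cA(Lh)+Ch^*u^* .
\]
Take $L^2$ norms, and apply H\"older's inequality and the first claim with exponents $p$ and $q$.
\end{proof}

\subsection{The Case $1\le p\le2$}

We first prove the formula for the trace norm. For $p=1$ it is Theorem A, and for $p=2$ it is elementary. Let $1<p<2$.

Suppose $h\in\cD^p$ interpolates $w$. Factor $Lh=UG$ as in Proposition \ref{factor}, and for $\tau>0$ put
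\[
h_0=R(\mathbf 1_{\{U>\tau\}}Lh),\qquad h_1=R(\mathbf 1_{\{U\le\tau\}}Lh).
\]
Then $h=h_0+h_1$, and by Proposition \ref{factor},
\[
\|h_0\|_\odot\le C\,\E\big[U^*\mathbf 1_{\{U^*>\tau\}}\big],\qquad\|h_1\|^2\le C\,\E\min\{U^*,\tau\}^2 .
\]
Let $(f,h_0f)$ be the minimizer for $\kappa_{h_0}(\tau)$. By Lemma \ref{extremal}, $f$ is a contractive multiplier. Testing with $(f,hf)$ therefore gives
\[
\kappa_w(\tau)\le2\kappa_{h_0}(\tau)+2\tau^{-2}\|h_1\|^2 .
\]
Since $\kappa_{h_0}$ is nonincreasing, Theorem A and (\ref{Np}) give $\tau\kappa_{h_0}(\tau)\le\pi\|h_0\|_\odot$. Hence
\[
\kappa_w(\tau)\le C\,\E\min\{U^*/\tau,(U^*/\tau)^2\}.
\]
Integrating against $\tau^{p-1}d\tau$, we obtain $N_p(w)\le C\,\E(U^*)^p\le C\|h\|_p^p$.

Conversely, suppose $N_p(w)<\infty$. Let $m_j=\kappa_w(2^j)$, so that $\sum2^{jp}m_j\le CN_p(w)$. Let $(f_j,g_j)$ be the corresponding minimizers, and put
\[
h_j=(g_{j+1}-g_j)(2-f_j-f_{j+1}).
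\]
The first factor has norm at most $3\cdot2^jm_j^{1/2}$. The second has norm at most $2m_j^{1/2}$ and multiplier norm at most $4$. Therefore
\[
\|h_j\|_\odot\le C2^jm_j,\qquad\|h_j\|^2\le C4^jm_j .
\]
By Lemma \ref{sum}, $h=\sum h_j$ satisfies $\|h\|_p^p\le CN_p(w)$. On $Z$,
\[
h_j=w(1-f_j)^2-w(1-f_{j+1})^2 .
\]
As $j\to\infty$ we have $f_j\to1$. As $j\to-\infty$ we have $wf_j=g_j\to0$ on $Z$, while $|f_j|\le1$. So the series telescopes to $w$ on $Z$, and the formula is proved.

Now let $1\le p<2$, and suppose that $Z$ is onto interpolating for $\cD$. Given $w\in\ell^p(\mu)$, choose $f$ and $g$ so that $1-f$ interpolates $\mathbf 1_{\{|w|>\tau\}}$ and $g$ interpolates $w\mathbf 1_{\{|w|\le\tau\}}$, both with norm control. Then $g=wf$ on $Z$, so
\[
\kappa_w(\tau)\le C\sum_Z\min\{1,|w|^2/\tau^2\}\,\mu .
\]
Thus $N_p(w)\le C\sum_Z|w|^p\mu$, and $Z$ is onto interpolating for $\cD^p$.

Conversely, if $Z$ is onto interpolating for $\cD^p$, then $N_p(\mathbf 1_{\{z\}})\le C\mu(z)$ for $z\in Z$. On $H_F$, with $z\in F$, multiplication by $\mathbf 1_{\{z\}}$ is the rank one operator $Af=\la f,k_z\ra\mathbf 1_{\{z\}}$. Hence
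\[
\la|A|^p1,1\ra=\big(\|k_z\|\,\|\mathbf 1_{\{z\}}\|_{H_F}\big)^p\mu(z).
\]
It follows that $\|\mathbf 1_{\{z\}}\|_{H_F}^2\le C\mu(z)$ for all $F$. Weak compactness gives (\ref{weak}), and Theorem \ref{bishop} completes the proof of part (1).

\subsection{The Case $2<p<\infty$}

Let $1/p+1/q=1/2$. It is trivial that (b) implies (a).

\emph{(a) implies (c).} By Lemma \ref{holder} and (\ref{multq}),
\begin{equation}
\|h\theta\|\le C\|h\|_p\|\theta\|^{2/q}\qquad\text{whenever }\|\theta\|_{\Mult}\le2. \label{key}
\end{equation}
Fix $z\in Z$ and take $\theta=k_z/k(z,z)$. Then $\|\theta\|^2=\mu(z)$. Also $\|\theta\|_{\Mult}\le2$, because $\|k_z\|_{\Mult}\le(1-|v(z)|)^{-1}$. Let $h$ interpolate $\mathbf 1_{\{z\}}$ with $\|h\|_p^p\le C\mu(z)$. By (\ref{key}), $f_z=h\theta$ satisfies (\ref{weak}). So $Z$ is onto interpolating for $\cD$, and it remains to prove (\ref{car}).

Let $u$ be a polynomial, let $(f_\tau,uf_\tau)$ be the minimizer for $\kappa_u(\tau)$, and put $\theta_\tau=1-f_\tau$. By Lemma \ref{extremal}, $\|\theta_\tau\|_{\Mult}\le2$ and $|uf_\tau|\le\tau$. In particular $|\theta_\tau|\ge1/2$ wherever $|u|>2\tau$. With $T=M_u^*M_u$ we have $\theta_\tau=T(\tau^2+T)^{-1}1$, so
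\begin{equation}
\int_0^\infty\|\theta_\tau\|^2\,2\tau\,d\tau=\la T1,1\ra=\|u\|^2. \label{strong}
\end{equation}

Let $F$ be a finite subset of $Z\cap\{|u|>2\tau\}$. By averaging over signs we can choose $\varepsilon_z=\pm1$ so that $y=\sum_F\varepsilon_z\mu(z)k_z$ has $\|y\|^2\le\mu(F)$. By (a) there is $h$ with $h\theta_\tau=\varepsilon_z$ on $F$ and $\|h\|_p^p\le C\mu(F)$. Then (\ref{key}) gives
\[
\mu(F)=\la h\theta_\tau,y\ra\le C\mu(F)^{1/p+1/2}\|\theta_\tau\|^{2/q}.
\]
Since $1-1/p-1/2=1/q>0$, we conclude that $\mu\{|u|>2\tau\}\le C\|\theta_\tau\|^2$. Now (\ref{strong}) yields $\int|u|^2d\mu\le C\|u\|^2$. Polynomials are dense in $\cD$, so (\ref{car}) holds.

\emph{(c) implies (b).} Since $\mu$ is a Carleson measure, Lemmas \ref{cap} and \ref{holder} give
\[
\int|h|^pd\mu\le C\,\E(h^*)^p\le C\|h\|_p^p .
\]
So $\cD^p|_Z\subset\ell^p(\mu)$.

For the reverse inclusion let $w\in\ell^p(\mu)$, $Z_j=\{2^j<|w|\le2^{j+1}\}$ and $m_j=\mu(Z_j)$. Since $\cD|_Z=\ell^2(\mu)$, Pick's theorem provides a multiplier $\varphi_j$ of norm at most $C2^j$ which interpolates $w\mathbf 1_{Z_j}$ on $Z$. Let $\theta_j\in\cD$ be the function of least norm that equals $1$ on $Z_j$. Then $\|\theta_j\|^2\le Cm_j$. Moreover $1-\theta_j$ is the projection of $1$ onto the functions vanishing on $Z_j$, so $\|\theta_j\|_{\Mult}\le2$ by (\ref{mt}).

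By (\ref{multq}), the functions $h_j=\varphi_j\theta_j$ satisfy $\|h_j\|_r^r\le C2^{jr}m_j$ for $r=2$ and $r=2p$. Lemma \ref{sum} shows that $\sum h_j\in\cD^p$, and this function interpolates $w$. This completes the proof of Theorem C.

\end{document}
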